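# A short proof of the slice theorem for special pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Juteau, Levy and Sommers proved that the Slodowy slice to the minimal orbit of a special piece is the quotient of a vector space by Lusztig's group $H$. Their proof of the hardest cases uses computer elimination. We prove the full theorem without computing equations of any slice. One degree count treats $H=\mathfrak S_3,\mathfrak S_4,\mathfrak S_5$ together, and normality comes from Weyl's polarization theorem.

## 1. Introduction

Let $G$ be a simple adjoint group over $\mathbb C$ with Lie algebra $\mathfrak g$. The *special piece* $\mathcal P(\mathcal O)$ of a special nilpotent orbit $\mathcal O$ is obtained from $\overline{\mathcal O}$ by removing the closures of all smaller special orbits. It has a unique minimal orbit $\mathcal O_m$.

Lusztig [Lu] attached to the piece a finite group $H$ whose conjugacy classes are in bijection with the orbits in the piece. It is an elementary abelian $2$-group in classical types, and a symmetric group $\mathfrak S_n$ with $n\le5$ in exceptional types.

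Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $f\in\mathcal O_m$, and put $X=(f+\mathfrak g^e)\cap\mathcal P(\mathcal O)$. Write $\mathfrak h_{n-1}$ for the reflection representation of $\mathfrak S_n$.

**Theorem 1** ([FJLS2, Main Theorem]).

1. *If $\mathfrak g$ is exceptional and $H=\mathfrak S_n$, then*
$$X\cong(\mathfrak h_{n-1}\oplus\mathfrak h_{n-1}^*)^k/\mathfrak S_n .$$
*For $n>1$, the values of $k$ are given in Tables 1 and 3.*

2. *If $\mathfrak g$ is classical, let $\mathcal O_1,\dots,\mathcal O_r$ be the minimal degenerations of $\mathcal O$ in the piece, of codimensions $2k_1,\dots,2k_r$. Then $H\cong\mathfrak S_2^r$ and*
$$X\cong\prod_{i=1}^r(\mathfrak h_1\oplus\mathfrak h_1^*)^{k_i}/\mathfrak S_2 .$$

### Previous work

Kraft and Procesi [KP2] showed that classical special pieces are finite quotients of smooth varieties. The exceptional cases of Theorem 1 with $n=2$ come from [FJLS1].

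For $n=3$, [FJLS2] combines explicit invariant theory with explicit elements of the slices, one of them found in GAP. For $n=4$ and $n=5$, it eliminates variables by computer from the equations $x^5=0$ for $26\times26$ matrices and $(\operatorname{ad}x)^{11}=0$ for $248\times248$ matrices.

Juteau, Levy, Sommers and Yu [JLSY] recently gave two proofs of Lusztig's global conjecture on special pieces. The first uses Theorem 1. The second uses similar computer calculations for $n=4,5$.

### What is new

The new result is Theorem 4, a criterion for a slice to be a quotient by $\mathfrak S_n$. The idea is as follows. The centralizer $\mathfrak g^e$ supplies functions of degrees $2,3,\dots,n$, while $\mathcal O$ has a cover of degree $n!=2\cdot3\cdots n$. This forces equality in Bézout's inequality, and equality forces the cover of the slice to be a vector space.

In §4 we check the hypotheses by hand for all nine pieces with $n\ge3$. The remaining pieces are easier and are treated directly in §§5–6. We use no result of [FJLS1], [FJLS2], [JLSY] or [KP2].

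Some ideas are borrowed. Adding a commuting $\mathfrak{sl}_2$-triple to $f$ is a device used in [FJLS1] and [JLS]. Pseudo-Levi subgroups are used to study local monodromy in [JLSY, §1], and our §4.3 is similar in spirit. The combinatorics in §6 is known [Sp, KP2]; we reprove it.

### Quoted facts

Besides textbook results, we use the following.

**(F1) The classification of nilpotent orbits**, including dimensions, closure order, special orbits, reductive centralizers, and the groups $A(\mathcal O)=G_x/G_x^\circ$ for $x\in\mathcal O$ [Ca, Ch. 13; CM].

**(F2) Sommers' correspondence and its tables** [So]. A pseudo-Levi subgroup is the connected centralizer of a semisimple element. The conjugacy classes of $A(\mathcal O)$ correspond to the $G$-classes of pairs $(L,x)$, with $L$ pseudo-Levi and $x\in\mathcal O$ distinguished in $\operatorname{Lie}L$. The class of $(L,x)$ is represented by a central element of $L$. A pair is named by the Bala–Carter label of $x$ in $\operatorname{Lie}L$. The entries we need are reproduced in Tables 1–3.

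**(F3) Unibranchness.** In exceptional types, the normalization of $\overline{\mathcal O}$ is bijective over $\mathcal P(\mathcal O)$. This follows from the rational smoothness of special pieces, established from tables of Green functions ([Sh], [BS]; see [Lu]). The proof in [FJLS2] needs the same input. For classical types we need only that nilpotent orbit closures in $\mathfrak{gl}_N$ are normal [KP1].

**(F4) Weyl's polarization theorem** [We, II.3]. For a finite-dimensional space $E$, the algebra $\mathbb C[\operatorname{Hom}(E,\mathfrak h_{n-1})]^{\mathfrak S_n}$ is generated by the functions $\phi\mapsto P(\phi(\xi))$, with $\xi\in E$ and $P\in\mathbb C[\mathfrak h_{n-1}]^{\mathfrak S_n}$.

Beyond these published facts, no computer calculation is involved.

## 2. Preliminaries

In §§2–3, $\mathcal O$ is any nilpotent orbit and $(e,h,f)$ is a triple with $f\in\overline{\mathcal O}$. Let $\mathfrak c$ be the centralizer of the triple, and let $\mathfrak g^e(i)$ be the $i$-eigenspace of $h$ on $\mathfrak g^e$. Let $V(i)$ be the simple $\mathfrak{sl}_2$-module of dimension $i+1$. Put
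$$\mathcal S=f+\mathfrak g^e,\qquad X=\mathcal S\cap\overline{\mathcal O}.$$

The action map $G\times\mathcal S\to\mathfrak g$ is smooth. Hence $X$ is reduced, of pure dimension $\dim\mathcal O-\dim Gf$.

The action $t\cdot x=t^2\operatorname{Ad}(t^h)x$ of $\mathbb C^*$ has weight $i+2$ on $\mathfrak g^e(i)$ and contracts $\mathcal S$ to $f$. In particular, every nilpotent orbit meeting $\mathcal S$ has $f$ in its closure. So in the setting of Theorem 1 the two definitions of $X$ agree.

Fix $x\in\mathcal O$ and put $\Gamma=A(\mathcal O)$. Let
$$p:\widehat{\mathcal O}\to\overline{\mathcal O}$$
be the normalization of $\overline{\mathcal O}$ in the function field of $G/G_x^\circ$. The map $p$ is finite, and over $\mathcal O$ it is an étale Galois cover with group $\Gamma$. The quotient $\widehat{\mathcal O}/\Gamma$ is the normalization of $\overline{\mathcal O}$.

As in [BK], dilation by $t^2$ lifts to $\widehat{\mathcal O}$. The lift is $gG_x^\circ\mapsto gt^{h_x}G_x^\circ$, where $h_x$ is a neutral element with $[h_x,x]=2x$, and it commutes with $G$ and $\Gamma$. So the contracting action lifts to $\widehat X=p^{-1}(X)$.

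**Lemma 2.** *If $p^{-1}(f)$ is one point, then $\widehat X$ is normal and irreducible. If $\overline{\mathcal O}$ is unibranch at $f$, then $X$ is irreducible.*

*Proof.* By base change, $G\times\widehat X\to\widehat{\mathcal O}$ is smooth, so $\widehat X$ is normal. Since $p$ is finite, $\mathbb C^*$ contracts $\widehat X$ to $p^{-1}(f)$. Thus $\widehat X$ is connected, hence irreducible. For the second statement, apply the same argument to the normalization of $\overline{\mathcal O}$. ∎

**Lemma 3.** *Let $\varphi:\mathbb C^N\to\mathbb C^N$ be a dominant $\mathbb C^*$-equivariant morphism, for positive weights $a_i$ on the source and $b_i$ on the target. Then $\deg\varphi\le\prod b_i/\prod a_i$. If equality holds, then $\varphi$ is finite.*

*Proof.* Substituting $z_i^{a_i}$ for the source coordinates $z_i$ multiplies the degree by $\prod a_i$. So we may assume that all $a_i=1$.

For general $c$, the hypersurfaces $\varphi_i=c_iz_0^{b_i}$ in $\mathbb P^N$ have exactly $\deg\varphi$ common points with $z_0\ne0$. By Bézout's inequality [Fu, Example 8.4.2], their intersection has at most $\prod b_i$ irreducible components. This gives the bound.

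If equality holds, there is no common point with $z_0=0$. Hence $\varphi^{-1}(0)=\{0\}$, and $\varphi$ is finite by the graded Nakayama lemma. ∎

## 3. The criterion

**Theorem 4.** *Suppose that $\Gamma\cong\mathfrak S_n$ with $3\le n\le5$. Suppose that $\mathfrak c$ contains $\mathfrak{sp}(E)$, where $\dim E=2k$, and let $(e_0,h_0,f_0)$ be the triple of a long root of $\mathfrak{sp}(E)$. Assume:*

- **(a)** *$f+f_0\in\mathcal O$ and $\dim X=2k(n-1)$;*
- **(b)** *$\mathfrak g^e(d-2)$ contains the $\mathfrak{sp}(E)$-module $\operatorname{Sym}^dE^*$ for $2\le d\le n$;*
- **(c)** *$p^{-1}(f)$ is one point.*

*Then $\widehat X\cong\operatorname{Hom}(E,\mathfrak h_{n-1})$, with $\mathbb C^*$ acting by scalars, and*
$$X=\widehat X/\Gamma\cong(\mathfrak h_{n-1}\oplus\mathfrak h_{n-1}^*)^k/\mathfrak S_n.$$

*Proof.* By Lemma 2, $\widehat X$ is normal and irreducible, so $X$ is irreducible. The group $\operatorname{Sp}(E)$ acts on both.

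Let $Q=\mathbb C^{n-1}$, with $\mathbb C^*$-weights $2,\dots,n$. By (b), we can choose $\operatorname{Sp}(E)\times\mathbb C^*$-equivariant linear projections $u_d:\mathcal S\cong\mathfrak g^e\to\operatorname{Sym}^dE^*$. For $\xi\in E$, define
$$q_\xi:X\to Q,\qquad q_\xi(x)=\big(u_2(x)(\xi),\dots,u_n(x)(\xi)\big).$$
For $g\in\operatorname{Sp}(E)$ and $t\in\mathbb C^*$, we have
$$q_{g\xi}(gx)=q_\xi(x),\qquad q_{t\xi}(x)=t\cdot q_\xi(x)=q_\xi(t\cdot x).\tag{1}$$
In the end, $Q$ will be $\mathfrak h_{n-1}/\mathfrak S_n$ and $q_\xi$ will be induced by evaluation at $\xi$.

Choose a symplectic basis $\xi_1,\dots,\xi_{2k}$ with $h_0$-weights $1,-1,0,\dots,0$. Let $\ell\in E^*$ be the first coordinate. Put $x_0=f+f_0$, and define a second $\mathbb C^*$-action on $\mathcal S$ and on $\widehat X$ by
$$\rho(t)x=t\cdot(t^{h_0}x).$$
It fixes $x_0$. By (1),
$$q_{\xi_a}(\rho(t)x)=t^{w_a}\cdot q_{\xi_a}(x),\qquad\text{where }(w_1,\dots,w_{2k})=(0,2,1,\dots,1).\tag{2}$$

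**Step 1: the tangent space at $x_0$.** By transversality, $T_{x_0}X=\mathfrak g^e\cap[x_0,\mathfrak g]$.

Under the two commuting triples, $\mathfrak g$ is a sum of modules $V(i)\otimes V(j)$. Identify such a module with $\mathbb C[v,z]/(v^{i+1},z^{j+1})$, where $f$ and $f_0$ act by multiplication by $v$ and $z$. The kernel of $e$ is spanned by $1,z,\dots,z^j$. Setting $v=-z$, we see that it meets the image of $x_0$ in the span of the $z^m$ with $i<m\le j$. These are its $\max(j-i,0)$ lowest weight vectors.

Under $(e_0,h_0,f_0)$, the module $\operatorname{Sym}^dE^*$ is the sum of $V(d)$, of $2k-2$ copies of $V(d-1)$, and of modules $V(j)$ with $j\le d-2$. So the submodule $V(d-2)\otimes\operatorname{Sym}^dE^*$ of $\mathfrak g$ contributes the $2k$-dimensional space $\ell^{d-1}E^*$ to $T_{x_0}X$. By (a), these contributions exhaust the tangent space:
$$T_{x_0}X=\bigoplus_{d=2}^n\ell^{d-1}E^*.\tag{3}$$
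The weights of $\rho$ on each summand of (3) are $w_1,\dots,w_{2k}$.

It also follows that every other summand $V(i)\otimes V(j)$ of $\mathfrak g$ has $j\le i$. The lowest weight of $\rho$ on the kernel of $e$ in $V(i)\otimes V(j)$ is $i+2-j$. Therefore all weights of $\rho$ on $\mathcal S$ are nonnegative, and
$$\mathcal S^\rho=f+\bigoplus_{d=2}^n\mathbb C\ell^d .$$
Identify this fixed locus with $Q$. Then $q_{\xi_1}(x)=\lim_{t\to0}\rho(t)x$.

**Step 2: the map $(q_{\xi_1},\dots,q_{\xi_{2k}}):X\to Q^{2k}$ is dominant.** All symplectic bases are conjugate under $\operatorname{Sp}(E)$. By (1), we may therefore check this for a symplectic basis $(\eta_a)$ with all $\ell(\eta_a)\ne0$. By (3), the differential at $x_0$ is then
$$(\ell^{d-1}\lambda_d)_d\longmapsto\big(\ell(\eta_a)^{d-1}\lambda_d(\eta_a)\big)_{d,a}\qquad(\lambda_d\in E^*),$$
which is bijective. As $x_0$ is a smooth point, the map is dominant. In particular, $X^\rho$ is all of $Q$.

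**Step 3: lifting to the cover.** Put $Y=p^{-1}(Q)=\widehat X^\rho$. Since $p$ is finite, the limit $\pi(x)=\lim_{t\to0}\rho(t)x$ exists for all $x\in\widehat X$. So the $\rho$-grading of $\mathbb C[\widehat X]$ is nonnegative, and $\pi:\widehat X\to Y$ identifies $\mathbb C[Y]$ with its degree zero part. Hence $Y$ is normal and irreducible.

The open set $Q\cap\mathcal O$ contains $x_0$, and over it the fibres of $Y\to Q$ are free $\Gamma$-orbits. Thus $Y\to Q$ has degree $n!$, and $Y/\Gamma=Q$.

For $g\in\operatorname{Sp}(E)$, put
$$\hat q_{g\xi_1}=\pi\circ g^{-1}:\widehat X\to Y.$$
To see that this is well defined, let $g$ range over the stabilizer of the line $\mathbb C\xi_1$, and write $g\xi_1=\chi(g)\xi_1$. By (1), the point $\chi(g)^{-1}\cdot\pi(g^{-1}x)$ stays in one fibre of $p$. The stabilizer is connected, so this point is always $\pi(x)$.

Thus, for $\xi\ne0$, the maps $\hat q_\xi$ are well defined and satisfy (1) and (2). They are $\Gamma$-equivariant lifts of the $q_\xi$. Since $Y^{2k}$ is irreducible and finite over $Q^{2k}$, Step 2 shows that
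$$\hat q=(\hat q_{\xi_1},\dots,\hat q_{\xi_{2k}}):\widehat X\to Y^{2k}$$
is dominant.

**Step 4: the degree count.** Let $y\in Y$ lie over $\mathcal O$. The fibre $\pi^{-1}(y)$ is the attracting set of $y$, and it lies in the smooth $\rho$-stable open set $p^{-1}(X\cap\mathcal O)$. By Białynicki-Birula's theorem [BB], it is equivariantly isomorphic to the positive weight part of $T_y\widehat X$.

The tangent weights are constant along the connected set $Q\cap\mathcal O$. So by (3), $\pi^{-1}(y)$ is an affine space with weights $w_2,\dots,w_{2k}$, each repeated $n-1$ times.

Use the last $2k-1$ components of $\hat q$ to form
$$\pi^{-1}(y)\xrightarrow{\ \psi_y\ }Y^{2k-1}\longrightarrow Q^{2k-1}.$$
By Step 3, $\psi_y$ is dominant for all $y$ in a dense open set $Y'\subset Y$ lying over $\mathcal O$. By (2) and Lemma 3, the composite then has degree at most
$$\prod_{a=2}^{2k}\prod_{d=2}^n\frac{d\,w_a}{w_a}=(n!)^{2k-1}.$$
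The second arrow alone already has this degree. Hence $\psi_y$ is birational, and by the equality case of Lemma 3 it is finite. Since $Y$ is normal, **$\psi_y$ is an isomorphism for every $y\in Y'$.**

In particular, $Y$ is smooth. The original $\mathbb C^*$-action contracts $Y$ to the point $p^{-1}(f)$. So $Y$ is $\Gamma\times\mathbb C^*$-equivariantly isomorphic to its tangent space $U$ at that point.

Let $m_1,\dots,m_{n-1}\ge1$ be the weights of $U$. Comparing the sums of the weights on the two sides of $\psi_y$ gives $\sum m_i=n-1$. Thus $\mathbb C^*$ acts on $U$ by scalars.

The $\mathfrak S_n$-module $U$ is faithful of dimension $n-1$. As $n\le5$, it is $\mathfrak h_{n-1}$ or $\mathfrak h_{n-1}\otimes\mathrm{sgn}$, and these agree for $n=3$. For $n\ge4$ the second has no cubic invariant, because nonzero alternating polynomials have degree at least $\binom n2>3$. But $U/\Gamma=Q$ has a coordinate of degree $3$. Hence $U\cong\mathfrak h_{n-1}$.

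**Step 5: the cover is a vector space.** By Step 4, $\hat q$ is bijective over $Y'\times Y^{2k-1}$. By Zariski's main theorem it is an isomorphism there. Using the symplectic basis $\xi_2,-\xi_1,\xi_3,\dots$ and (1), we see that it is also an isomorphism over $Y\times Y'\times Y^{2k-2}$.

So $\hat q^{-1}$ is defined outside a subset of codimension at least $2$ of the vector space $Y^{2k}$. Since $\widehat X$ is affine, $\hat q^{-1}$ extends everywhere. Thus $\hat q:\widehat X\to U^{2k}$ is an isomorphism.

The action of $\operatorname{Sp}(E)$ on $U^{2k}$ commutes with scalars, so it is linear. By (1), its weights are those of $E^*$, and its weight spaces are the $2k$ factors $U$. Hence
$$\widehat X\cong E^*\otimes U=\operatorname{Hom}(E,\mathfrak h_{n-1})$$
as an $\operatorname{Sp}(E)\times\Gamma$-module. Under this isomorphism $\pi$ is evaluation at $\xi_1$, and so $\hat q_\xi$ is evaluation at $\xi$.

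**Step 6: descent to $X$.** We have $\mathbb C[X]\subset\mathbb C[\widehat X]^\Gamma$. The maps $q_\xi$ are defined on $X$, and $Q=\mathfrak h_{n-1}/\mathfrak S_n$. So $\mathbb C[X]$ contains all the generators in (F4). Therefore $\mathbb C[X]=\mathbb C[\widehat X]^\Gamma$. Finally, $\mathfrak h_{n-1}\cong\mathfrak h_{n-1}^*$ gives the stated form of $X$. ∎

## 4. Exceptional pieces with $n\ge3$

By (F1), there are nine such pieces, listed in Table 1. Each has $A(\mathcal O)=\mathfrak S_n$ and $\dim\mathcal O-\dim\mathcal O_m=2k(n-1)$. We check the remaining hypotheses of Theorem 4. Simple roots are numbered as in Bourbaki, and $e_\beta$ denotes a root vector.

**Table 1.**

| $\mathfrak g$ | $\mathcal O_m$ | $\mathcal O$ | $(n,k)$ | $\mathfrak m$ | $\alpha$ | $J\cup\{-\theta\}$ |
|---|---|---|---|---|---|---|
| $G_2$ | $A_1$ | $G_2(a_1)$ | $(3,1)$ | $G_2$ | $\alpha_1$ | $A_2$ |
| $E_6,E_7,E_8$ | $2A_2+A_1$ | $D_4(a_1)$ | $(3,1)$ | $E_6$ | $\alpha_4$ | $3A_2$ |
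| $E_8$ | $2A_2+2A_1$ | $D_4(a_1)+A_1$ | $(3,2)$ | $E_6$ | $\alpha_4$ | $3A_2+A_1$ |
| $E_7$ | $A_5+A_1$ | $E_7(a_5)$ | $(3,1)$ | $E_7$ | $\alpha_3$ | $A_5+A_2$ |
| $E_8$ | $E_6+A_1$ | $E_8(b_5)$ | $(3,1)$ | $E_8$ | $\alpha_7$ | $E_6+A_2$ |
| $F_4$ | $A_2+\tilde A_1$ | $F_4(a_3)$ | $(4,1)$ | $F_4$ | $\alpha_3$ | $A_3+\tilde A_1$ |
| $E_8$ | $A_4+A_3$ | $E_8(a_7)$ | $(5,1)$ | $E_8$ | $\alpha_5$ | $2A_4$ |

Here $\mathfrak m\subset\mathfrak g$ is the standard simple subalgebra of the given type, and $\theta$ is its highest root. The simple root $\alpha$ has coefficient $n$ in $\theta$.

Let $\Delta$ be the set of simple roots of $\mathfrak m$, with $\alpha_8$ adjoined in the row with $k=2$. (The $\mathfrak{sl}_2$ of $\alpha_8$ commutes with $\mathfrak m$ in that row.) Put
$$J=\Delta\setminus\{\alpha\},\qquad f=\sum_{\beta\in J}e_{-\beta}.$$
Then $f\in\mathcal O_m$. Take $(e,h,f)$ to be the standard principal triple for $J$.

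The element $f+e_\theta$ is principal in the pseudo-Levi subalgebra with base $J\cup\{-\theta\}$. By (F2), it lies in $\mathcal O$, and this pair corresponds to the class of $n$-cycles.

### 4.1. The commuting triple and hypothesis (a)

Grade $\mathfrak m=\bigoplus\mathfrak m_d$ by the coefficient of $\alpha$, and let $h_0\in\mathfrak m$ be the grading element. Restricting the $\mathfrak m_0$-modules $\mathfrak m_d$ to $(e,h,f)$ gives:

| $(\mathfrak m,\alpha)$ | $\mathfrak m_2$ | $\mathfrak m_3$ | $\mathfrak m_4$ | $\mathfrak m_5$ |
|---|---|---|---|---|
| $(G_2,\alpha_1)$ | $V(0)$ | $V(1)$ | $0$ | $0$ |
| $(E_6,\alpha_4)$ | $V(2)\otimes V(2)$ | $V(1)$ | $0$ | $0$ |
| $(E_7,\alpha_3)$ | $\Lambda^2V(5)$ | $V(1)$ | $0$ | $0$ |
| $(E_8,\alpha_7)$ | $V(16)\oplus V(8)\oplus V(0)$ | $V(1)$ | $0$ | $0$ |
| $(F_4,\alpha_3)$ | $V(2)\otimes V(2)$ | $V(1)$ | $V(2)$ | $0$ |
| $(E_8,\alpha_5)$ | $V(4)\otimes\Lambda^2V(3)$ | $V(4)\otimes V(3)$ | $\Lambda^2V(4)$ | $V(3)$ |

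The Clebsch–Gordan rule shows that, for $2\le d\le n$,
$$V(d-2)\text{ occurs in }\mathfrak m_d\text{ and does not occur in }\mathfrak m_{d+2}.\tag{4}$$

The reductive algebra $\mathfrak c\cap\mathfrak m$ has degree zero part $\mathbb Ch_0$, because the triple is principal for $J$. By (4), it has a nonzero part of degree $2$. So it is spanned by a triple $(e_0,h_0,f_0)$.

Since $\mathfrak m_n=V(n-2)$, we have $\theta(h)=n-2$, while $\theta(h_0)=n$. Thus every root of $J\cup\{-\theta\}$ takes the value $2$ on $h-h_0$. So $h-h_0$ is a neutral element for $f+e_\theta$. It is also one for $f+e_0$.

Triples with the same neutral element are conjugate [CM, §3.4], so $f+e_0\in\mathcal O$. Conjugating within the $\operatorname{SL}_2$ of $(e_0,h_0,f_0)$ gives $f+f_0\in\mathcal O$.

### 4.2. Hypothesis (b)

If $k=1$, take $\mathfrak{sp}(E)=\langle e_0,h_0,f_0\rangle$. By (4), $e_0$ kills a copy of $V(d-2)$ of $h_0$-weight $d$. This is (b).

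If $k=2$, then $\mathfrak c=\mathfrak{sp}(E)$ with $\dim E=4$, by (F1). The centre $\mathfrak z$ of the Levi subalgebra of $J$ is a Cartan subalgebra of $\mathfrak c$. It acts on $\mathfrak m_d$ by $d\varepsilon$, where $\varepsilon=\alpha|_{\mathfrak z}$. The root $2\varepsilon$ of $e_0$ is twice a weight, so it is long, and $\varepsilon$ is a weight of $E$. The vector $e_\theta\in\mathfrak g^e(1)$ has weight $3\varepsilon$.

Give the roots of $E_8$ squared length $2$. Any weight of $\mathfrak g^e(1)$ is the restriction to $\mathfrak z$ of a root $\gamma$ with $\gamma(h)=1$. Such a root is not orthogonal to $J$, so its projection to the span of $J$ has squared length at least $1/2$. Equality holds for $\theta$, whose projection is $\alpha_2/2$.

So $3\varepsilon$ has maximal length among the weights of $\mathfrak g^e(1)$. It is therefore an extremal weight of a simple submodule, which must be $\operatorname{Sym}^3E^*$. Together with $\mathfrak c\cong\operatorname{Sym}^2E^*$, this gives (b).

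### 4.3. Hypothesis (c)

By (F3), $\Gamma$ acts transitively on $p^{-1}(f)$. Let $I$ be a point stabilizer. We must show that $I=\Gamma$.

**Lemma 5.** *Let $K\subset\Delta$, with $\theta$ not in the span of $K$. Let $y\in\mathcal P(\mathcal O)$ lie in the Levi subalgebra of $K$. Suppose that $x=y+e_\theta$ lies in $\mathcal O$ and is distinguished in the pseudo-Levi subalgebra with base $K\cup\{-\theta\}$. Then $I$ meets the conjugacy class attached to this pair by* (F2).

*Proof.* Let $Z$ be the centre of the Levi subgroup of $K$. It is a torus, because $G$ is adjoint. It fixes $y$, and $Zx=y+\mathbb C^*e_\theta$. The class in question is represented by a central element $s$ of the pseudo-Levi subgroup, and $s\in Z$.

Lift $x$ to $\hat x\in\widehat{\mathcal O}$. Then $s\hat x=\gamma\hat x$ for a deck transformation $\gamma$ in that class. Both $s$ and $\gamma$ commute with $Z$, so they agree on $\overline{Z\hat x}$. As $p$ is finite, this closure contains a point $\hat y$ over $y$.

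The connected group $Z$ fixes the finite set $p^{-1}(y)$ pointwise. Hence $\gamma\hat y=s\hat y=\hat y$. So $\gamma$ fixes $\overline{G\hat y}$ pointwise. This set contains a point over $f$, because $f\in\overline{Gy}$. ∎

Taking $K=J$ and $y=f$ shows that $I$ contains an $n$-cycle. Table 2 gives a second application of the lemma, with the last column read from (F2). When $y$ is principal for $K$, take $y=\sum_{\beta\in K}e_{-\beta}$. In the other rows, $\theta$ is orthogonal to $K$. In every row $y\in\mathcal P(\mathcal O)$, by (F1).

**Table 2.**

| $\mathcal O$ | $\Delta\setminus K$ | $y$ | $y+e_\theta$ | class |
|---|---|---|---|---|
| $G_2(a_1)$ | $\alpha_2$ | $\tilde A_1$ | $\tilde A_1+A_1$ | $(12)$ |
| $D_4(a_1)$ | $\alpha_2,\alpha_3$ | $A_3+A_1$ | $A_3+2A_1$ | $(12)$ |
| $D_4(a_1)+A_1$ | $\alpha_2,\alpha_3$ | $A_3+2A_1$ | $A_3+3A_1$ | $(12)$ |
| $E_7(a_5)$ | $\alpha_1$ | $D_6(a_2)$ | $D_6(a_2)+A_1$ | $(12)$ |
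| $E_8(b_5)$ | $\alpha_8$ | $E_7(a_2)$ | $E_7(a_2)+A_1$ | $(12)$ |
| $F_4(a_3)$ | $\alpha_2$ | $\tilde A_2+A_1$ | $\tilde A_2+A_2$ | $(123)$ |
| $E_8(a_7)$ | $\alpha_8$ | $E_7(a_5)$ | $E_7(a_5)+A_1$ | $(12)$ |

In $E_7$, the label $A_3+A_1$ means $(A_3+A_1)'$.

For $n=3$ or $5$, any $n$-cycle and any transposition generate $\mathfrak S_n$. Any $4$-cycle and any $3$-cycle generate $\mathfrak S_4$. So $I=\Gamma$ in every case, and Theorem 4 proves Theorem 1 for $n\ge3$.

## 5. Exceptional pieces with $n\le2$

If $n=1$, then $X$ is a point. The 21 pieces with $n=2$ are listed in Table 3, where $2k=\dim\mathcal O-\dim\mathcal O_m$. In $E_7$, the labels $3A_1$ and $A_5$ mean $(3A_1)'$ and $(A_5)'$. The last column names a pair $(L,x)$ of (F2) with $x\in\mathcal O$ and $L$ not a Levi subgroup.

**Table 3.**

| $\mathfrak g$ | $\mathcal O_m$ | $\mathcal O$ | $k$ | subalgebra | $f+f_0$ |
|---|---|---|---|---|---|
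| $F_4$ | $A_1$ | $\tilde A_1$ | $3$ | $B_2$ | $2A_1$ |
| $E_6,E_7,E_8$ | $3A_1$ | $A_2$ | $1,1,1$ | $D_4$ | $4A_1$ |
| $E_6,E_7,E_8$ | $A_5$ | $E_6(a_3)$ | $1,1,1$ | $E_6$ | $A_5+A_1$ |
| $E_7,E_8$ | $4A_1$ | $A_2+A_1$ | $3,4$ | $D_4+A_1$ | $5A_1$ |
| $E_7,E_8$ | $D_4+A_1$ | $D_5(a_1)$ | $2,3$ | $D_6$ | $D_4+2A_1$ |
| $E_7,E_8$ | $D_6$ | $E_7(a_3)$ | $1,2$ | $E_7$ | $D_6+A_1$ |
| $E_7$ | $A_3+2A_1$ | $D_4(a_1)+A_1$ | $1$ | $D_5+A_1$ | $A_3+3A_1$ |
| $E_8$ | $A_2+3A_1$ | $2A_2$ | $1$ | $D_4+A_2$ | $A_2+4A_1$ |
| $E_8$ | $A_3+A_2+A_1$ | $D_4(a_1)+A_2$ | $1$ | $D_5+A_2$ | $A_3+A_2+2A_1$ |
| $E_8$ | $D_5+A_1$ | $D_6(a_1)$ | $1$ | $D_7$ | $D_5+2A_1$ |
| $E_8$ | $E_7$ | $E_8(a_3)$ | $1$ | $E_8$ | $E_7+A_1$ |
| $E_8$ | $2A_3$ | $A_4+2A_1$ | $2$ | $D_8$ | $D_4(a_1)+A_3$ |
| $E_8$ | $A_7$ | $E_8(b_6)$ | $1$ | $D_8$ | $D_8(a_3)$ |
| $E_8$ | $D_7$ | $E_8(a_5)$ | $1$ | $D_8$ | $D_8(a_1)$ |

In each row we exhibit a nonzero nilpotent $f_0\in\mathfrak c$ such that $f+f_0$ has the label in the last column.

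- In the first eleven rows, the indicated subalgebra is a standard Levi subalgebra. Let $\theta$ be the highest root of its first factor. Take $f$ principal for the set of its simple roots orthogonal to $\theta$, and take $f_0=e_\theta$.

- In the last three rows, $f$ lies in $\mathfrak{so}_{16}$, with Jordan type $[5,4,4,1^3]$, $[8,8]$ or $[13,1^3]$ respectively. Take $f_0$ in the factor $\mathfrak{so}_3$, $\mathfrak{sp}_2$ or $\mathfrak{so}_3$ of its reductive centralizer. Then $f+f_0$ has Jordan type $[5,4,4,3]$, $[9,7]$ or $[13,3]$.

Let $\Omega$ be the adjoint orbit of $f_0$ in $\mathfrak c$. Then $f+\overline\Omega\subset X$, so $\dim\Omega\le2k$.

If $k=1$, this forces $\Omega$ to be the nonzero nilpotent orbit of an $\mathfrak{sl}_2$-factor. If $k>1$, then $\mathfrak c\cong\mathfrak{sp}_{2k}$ by (F1), and $\Omega$ must be its minimal orbit. In both cases $\overline\Omega\cong\mathbb C^{2k}/\{\pm1\}$.

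By (F3) and Lemma 2, $X$ is irreducible of dimension $2k$. So $X=f+\overline\Omega$. This completes the proof of Theorem 1(1).

## 6. Classical types

In type $A$ every orbit is special and there is nothing to prove. Let $\mathfrak g=\mathfrak{so}_N$ or $\mathfrak{sp}_N$.

### 6.1. The orbits in a piece

For a partition $\nu$ of $N$, let $c_j$ be its $j$-th column length and put $\kappa_j=c_1+\dots+c_j$. Thus $\mu\ge\nu$ means that $\kappa_j(\mu)\le\kappa_j(\nu)$ for all $j$.

Call $s\ge1$ *symplectic* if $s$ is even (for $\mathfrak{so}_N$) or odd (for $\mathfrak{sp}_N$). The Jordan types in $\mathfrak g$ are those with $c_s\equiv c_{s+1}\pmod 2$ for all symplectic $s$. For such $s$, it follows that $\kappa_s\equiv N+c_s\pmod 2$.

An orbit is special if and only if each nonzero column length of parity different from $N$ has even multiplicity [CM, §6.3]. Pairing the columns $s$ and $s+1$, we see that this holds exactly when the set
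$$B(\nu)=\{s\text{ symplectic}:\ c_s>c_{s+1}\text{ and }\kappa_s\text{ is odd}\}$$
is empty.

Define $\nu^+$ by replacing $(c_s,c_{s+1})$ by $(c_s-1,c_{s+1}+1)$ for every $s\in B(\nu)$. This lowers $\kappa_s$ by one for $s\in B(\nu)$ and changes no other $\kappa_j$. So $\nu^+$ is special and $\nu^+\ge\nu$.

It is the smallest such partition. Indeed, suppose that $\mu\ge\nu$ and that $\kappa_s(\mu)=\kappa_s(\nu)$ for some $s\in B(\nu)$. Then
$$c_s(\mu)\ge c_s(\nu)>c_{s+1}(\nu)\ge c_{s+1}(\mu),$$
so $s\in B(\mu)$ and $\mu$ is not special.

If $B(\nu)\neq\emptyset$, neither $\nu$ nor $\nu^+$ is very even. So each very even orbit forms a piece by itself, and we may ignore these orbits. If $\mathcal O$ has partition $\lambda$, its piece then consists of the $\nu$ with $\nu^+=\lambda$.

Reverse the construction, with the convention $c_0=\infty$. It shows that $\nu\mapsto B(\nu)$ is an order-reversing bijection from the orbits in the piece to the subsets of
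$$\{s_1,\dots,s_r\}=\{s\text{ symplectic}:\ c_s\equiv N\ (\mathrm{mod}\ 2),\ \ c_{s-1}>c_s,\ \ c_{s+1}>c_{s+2}\},$$
where the columns are those of $\lambda$. The reverse moves at $s$ and $s+2$ are compatible, because $c_{s+1}-c_{s+2}$ is then positive and even.

So the piece has $2^r$ orbits, and $H\cong\mathfrak S_2^r$. The orbit $\mathcal O_i$ corresponds to $\{s_i\}$, and $\mathcal O_m$ corresponds to the whole set.

### 6.2. The slice

Let $f$ be any element of the piece, with Jordan type $\nu$, and let $X$ be the slice in $\overline{\mathcal O}$ at $f$. Decompose
$$\mathbb C^N=\bigoplus_sV(s-1)\otimes M_s .$$
Then $\dim M_s=c_s(\nu)-c_{s+1}(\nu)$, and $M_s$ is a symplectic space when $s$ is symplectic.

Let $R_s\subset\mathfrak{gl}(M_s)$ be the variety of nilpotent endomorphisms of rank at most one. Put
$$X'=f+\prod_{s\in B(\nu)}R_s\ \subset\ f+\mathfrak{gl}_N^e .$$
By the Clebsch–Gordan rule, an element of $X'$ with all components nonzero has Jordan type $\nu^+=\lambda$. Moreover,
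$$\dim X'=\sum_{s\in B(\nu)}(2\dim M_s-2)=\sum_jc_j(\nu)^2-\sum_jc_j(\lambda)^2 .$$
This is the dimension of the slice from $\nu$ to $\lambda$ in $\mathfrak{gl}_N$. That slice is irreducible by (F3) and Lemma 2, so it equals $X'$. Hence
$$X\subset X'\cap\mathfrak g=f+\prod_{s\in B(\nu)}\big(R_s\cap\mathfrak{sp}(M_s)\big)\cong\prod_{s\in B(\nu)}M_s/\{\pm1\}.$$
The inclusion is an equality, since the elements of type $\lambda$ are dense in $X'\cap\mathfrak g$.

For $s_i\in B(\nu)$, the number $\dim M_{s_i}=c_{s_i}(\lambda)-c_{s_i+1}(\lambda)+2$ does not depend on $\nu$. Taking $f\in\mathcal O_i$ shows that it equals $2k_i$. Taking $f\in\mathcal O_m$ then proves Theorem 1(2). ∎

**Remark.** All the isomorphisms above identify the contracting action on $X$ with the action induced by scalars. Since $G\times X\to\mathcal P(\mathcal O)$ is smooth and surjective, we recover the normality of special pieces. For $n\ge3$, Theorem 4 likewise shows that $p^{-1}(\mathcal P(\mathcal O))$ is smooth, with quotient $\mathcal P(\mathcal O)$ by $\mathfrak S_n$, as was first proved in [JLSY].
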